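# A Square Root Law for Positive Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalable design methods for positive systems optimize static gains and keep the closed loop positive. This paper treats dynamic controllers with no sign restriction. The key fact is that a stable positive system of order $n$ in continuous time behaves like a system of order $\sqrt n$: its Hankel singular values sum to at most an absolute constant times $\sqrt n$ times its gain. With $r$ inputs and outputs, and up to logarithmic factors, Gramians have numerical rank $\sqrt{nr}$, storage functions in the Kalman-Yakubovich-Popov lemma are diagonal plus rank $\sqrt{nr}$, and near-optimal $H_\infty$ controllers need only $\sqrt{nr}$ states. For fixed $r$ and accuracy, such a controller can be computed in time nearly linear in the number of interconnections. Chains of buffers show that the square root is sharp.

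## 1. Introduction

Standard $H_\infty$ synthesis for a plant with $n$ states takes about $n^3$ operations and returns a controller with $n$ states. Rantzer [1] showed that positive systems allow static gains to be optimized by linear programs of size proportional to the number of interconnections, and asked for scalable methods that optimize dynamic controllers. The difficulty is that a good dynamic controller may destroy positivity. Performance then depends on the whole frequency response of the plant, and not only on its static gain.

We show that this frequency response is always much simpler than the order suggests. There are three main results.

1. The Hankel singular values of a scalar positive system sum to $O(\sqrt n)$ times its gain, against $n$ times the gain for general systems. The system has a model of order $O(\sqrt n/\epsilon)$ with relative $H_\infty$ error $\epsilon$. No symmetry, sparsity or condition number enters.
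2. The $r$-input Gramians of every stable Metzler matrix have numerical rank about $\sqrt{nr}$. This extends the Kalman-Yakubovich-Popov (KYP) lemma for positive systems to supply rates of low rank and arbitrary sign.
3. Near-optimal controllers have order about $\sqrt{nr}$, and some plants need that many states. For fixed $r$ and accuracy, they can be found in nearly linear time.

This answers the question in [1] for stable plants with few inputs and outputs. The bounds give nothing when $r$ is comparable to $n$.

It is classical that positivity limits oscillation. Dmitriev and Dynkin [2] confined the eigenvalues of a Markov generator to a sector of half-angle $\pi/2-\pi/n$. Aldous and Shepp [3] proved that the absorption time of a chain with $n$ transient states has relative standard deviation at least $1/\sqrt n$. Recently Baumann and Linnhoff-Popien [4] bounded the number of weakly damped eigenvalues. These results concern eigenvalues or moments, which do not determine the complexity of a transfer function. Indeed, our extremal example has only one eigenvalue, and it is real.

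Decay of Gramian eigenvalues is known under assumptions on symmetry, eigenvector conditioning or numerical range [5]–[8]. A numerical range as wide as the sector above gives no useful rank bound. Scalable synthesis of static gains is treated in [1], [9], [10], and closed-form optimal controllers for special plants in [11]. We know of no earlier bound of order $o(n)$ on model order or controller order that covers all positive plants.

After the notation in Section 2, Section 3 proves the basic estimate. Sections 4 and 5 apply it to transfer functions and Gramians, and Section 6 to controller order. Sections 7 and 8 contain the algorithms.

## 2. Notation

The signs $<$ and $\le$ are entrywise, while $\prec$ and $\preceq$ refer to definiteness. The Euclidean and spectral norms are $\|\cdot\|$, the Frobenius norm is $\|\cdot\|_F$, and $\mathbf 1$ is the vector of ones. We write $a\lesssim b$ if $a$ is at most an absolute constant times $b$.

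A *positive system* of order $n$ is $G(s)=C(sI-A)^{-1}B+D$ with $B,C,D\ge0$, where $A\in\mathbb R^{n\times n}$ is Metzler (nonnegative off the diagonal) and Hurwitz. Then $\|G\|_\infty=\|G(0)\|$ [1]. Whenever $\kappa$ appears, time is scaled so that $\|A\|=1$, and
$$\kappa\ge\max\{2n\|A^{-1}\|,\ \|B\|,\ \|C\|\}.$$

The *Gramian* of $(A,B)$ is $W=\int_0^\infty e^{At}BB^*e^{A^Tt}dt$, with eigenvalues $\lambda_1(W)\ge\lambda_2(W)\ge\cdots$. The *Hankel singular values* $\sigma_k(G)$ are those of the operator on $L_2[0,\infty)$ with kernel $Ce^{A(t+\tau)}B$.

We use three standard facts [12]. First, $\sigma_1(G)\le\|G\|_\infty$. Second, a stable model of order $k$ has error at least $\sigma_{k+1}(G)$. Third, balanced truncation has error at most twice the sum of the discarded Hankel singular values.

## 3. Few Directions of Weak Damping

Call a Metzler matrix $A$ *normalized* if $Av<0$ and $A^Tv<0$ for some $v>0$. In that case we write
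$$-A=U+iS,\qquad U=-(A+A^T)/2\succ0,\qquad S=S^*.$$
The following is a quantitative form of the diagonal scalings in [1], [9].

**Proposition 1.** *Let $A$ be Metzler and Hurwitz, and let $\xi,z>0$ satisfy $A\xi<0$ and $A^Tz<0$. Put $T=\operatorname{diag}(\sqrt{z_i/\xi_i})$. Then $\hat A=TAT^{-1}=-\hat U-i\hat S$ is normalized. Moreover:*

*(1.1) If $\xi=-A^{-1}\mathbf 1$ and $z=-A^{-T}\mathbf 1$, then $\kappa^{-1}I\preceq T^2\preceq\kappa I$ and $\hat U\succeq\kappa^{-1}I$. In particular $\|e^{At}\|\le\kappa e^{-t/\kappa}$.*

*(1.2) Let $b,c\ge0$ and $\gamma>-c^TA^{-1}b$. One can choose $\xi,z$ with*
$$A\xi+b<0,\quad A^Tz+c<0,\quad c^T\xi<\gamma,\quad b^Tz<\gamma .$$
*For any such choice, $\hat b=Tb$ and $\hat c=T^{-1}c$ satisfy $\hat b\hat b^T+\hat c\hat c^T\preceq2\gamma\hat U$. Hence the Gramians of $(\hat A,\hat b)$ and $(\hat A^T,\hat c)$ have norm at most $\gamma$.*

*Proof.* The vector $v=T\xi=T^{-1}z$ gives $\hat Av=TA\xi<0$ and $\hat A^Tv=T^{-1}A^Tz<0$. Recall that a symmetric Metzler matrix is negative semidefinite if it maps a positive vector to a nonpositive one.

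In (1.1), $|a_{ii}|\xi_i\ge1$ and $|a_{ii}|z_i\ge1$, so the entries of $\xi,z,v$ lie in $[1,\kappa]$. Also $\hat Uv=\frac12(T+T^{-1})\mathbf 1\ge v/\kappa$, so $\kappa^{-1}I-\hat U\preceq0$.

In (1.2), one may take $\xi=-A^{-1}(b+\delta\mathbf 1)$ and $z=-A^{-T}(c+\delta\mathbf 1)$ with small $\delta>0$. The four inequalities give
$$\begin{bmatrix}-2\hat U&\hat b&\hat c\\ \hat b^T&-\gamma&0\\ \hat c^T&0&-\gamma\end{bmatrix}\begin{bmatrix}v\\1\\1\end{bmatrix}<0,$$
and a Schur complement finishes the proof. $\square$

The oscillatory part $S$ can exceed the damping $U$ by a factor of order $n$, but only in a few directions.

**Proposition 2.** *Let $A$ be normalized and $h\ge1$. A subspace of $\mathbb C^n$ on which $hU+S$ is negative definite has dimension at most $n/h$. Moreover $-nU\preceq S\preceq nU$.*

*Remark 1.* This count is in the same spirit as the comparison of circulation and traffic in [4], and we claim no priority for it. The determinant used below appears for Eulerian graphs in [13].

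*Proof.* Consider $q(x)=\det(-A-xA^T)$. By multilinearity, each coefficient of $q$ is a sum of determinants whose $i$th row is the $i$th row of either $-A$ or $-A^T$. Each such matrix has nonpositive off-diagonal entries and maps $v$ to a positive vector, so its determinant is positive. Thus $q$ has positive coefficients. By Obrechkoff's theorem [14], a polynomial of degree $n$ with nonnegative coefficients has at most $2\alpha n/\pi$ zeros with $|\arg x|\le\alpha$, for $0<\alpha<\pi/2$.

Let $\mu_j$ be the eigenvalues of $U^{-1/2}SU^{-1/2}$. This matrix is Hermitian and purely imaginary, so the $\mu_j$ are real and symmetric about zero. Since
$$q(x)=\det U\prod_j\big(1+x+i(1-x)\mu_j\big),$$
the zeros of $q$ are $(\mu_j-i)/(\mu_j+i)$. If $|\mu_j|\ge h>1$, the argument of this zero has modulus at most $2\arctan(1/h)\le2/h$. Hence at most $2n/(\pi h)$ of the $\mu_j$ are $\le-h$. This gives the first claim, and $h=n$ gives the second. The cases $h=1$ and $n=1$ are trivial. $\square$

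Next we turn the count into a resolvent bound. It is essential that the same exceptional vectors serve a whole frequency band.

**Proposition 3.** *Let $A$ be normalized, $h\ge1$ and $\Omega\in\mathbb R\setminus\{0\}$. There are $k\le n/h$ vectors $e_j\in\mathbb C^n$ with $\|e_j\|\le1$ such that*
$$\|x\|^2\lesssim\frac{h^2}{\Omega^2}\|(i\omega I-A)x\|^2+\sum_{j=1}^k|e_j^*x|^2$$
*for all $x\in\mathbb C^n$ and all $\omega$ with $|\omega-\Omega|\le|\Omega|/4$.*

*Proof.* By complex conjugation we may take $\Omega>0$. Put $N=2hU+\Omega I$ and $y=(i\omega I-A)x$. Then $x^*Ux=\operatorname{Re}x^*y\le\|x\|\|y\|$ and
$$(S+N)x=(2h+i)Ux-iy+(\Omega-\omega)x. \tag{1}$$

Choose an $N$-orthonormal basis with $Sv_j=\mu_jNv_j$, ordered so that $\mu_j<-1/2$ exactly for $j\le k$. Proposition 2 gives $k\le n/h$. The vectors $e_j=\sqrt\Omega\,v_j$ have norm at most one. The coordinates $x_j=v_j^*Nx$ satisfy
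$$x_j=2h\,v_j^*Ux+\sqrt\Omega\,e_j^*x\quad(j\le k),\qquad |x_j|\le2|v_j^*(S+N)x|\quad(j>k).$$

We have $\sum_j|v_j^*f|^2=f^*N^{-1}f$ for every $f$, while $N^{-1}\preceq I/\Omega$ and $UN^{-1}U\preceq U/(2h)$. Therefore (1) and the triangle inequality give
$$\sqrt\Omega\|x\|\le\Big(\sum_j|x_j|^2\Big)^{1/2}\le 6\sqrt{h\|x\|\|y\|}+\frac{2\|y\|}{\sqrt\Omega}+\frac{\sqrt\Omega}2\|x\|+\sqrt\Omega\Big(\sum_{j\le k}|e_j^*x|^2\Big)^{1/2}.$$
The first term on the right is at most $\sqrt\Omega\|x\|/4+36h\|y\|/\sqrt\Omega$. Moving the terms in $\|x\|$ to the left proves the claim. $\square$

The next estimate is the source of every square root in the paper.

**Theorem 4.** *Let $A$ be normalized, let $B\in\mathbb C^{n\times r}$ be arbitrary with $r\le n$, and let $W$ be the Gramian of $(A,B)$. For all $\sigma,t>0$:*

*(4.1)* $\displaystyle\ \sigma^2\int_{-\infty}^\infty\big\|((\sigma+i\omega)I-A)^{-2}B\big\|_F^2\,d\omega\lesssim\sqrt{nr}\,\|W\|$.

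*(4.2)* $\ t\,\|e^{At}B\|_F^2\lesssim\sqrt{nr}\,\|W\|$.

*Proof.* Replacing $(A,B)$ by $(A/\sigma,B/\sqrt\sigma)$ and rescaling $B$, we may assume $\sigma=\|W\|=1$. Put $R=((1+i\omega)I-A)^{-1}$, $Y=RB$ and $X=RY$.

If $\|e\|\le1$, the function $e^*e^{At}B$ has $L_2$-norm at most one. The Cauchy-Schwarz inequality, Parseval's formula and $\|R\|\le1$ therefore give
$$\|X\|_F^2\le\|Y\|_F^2\le r,\qquad\int_{-\infty}^\infty\|e^*X\|^2d\omega\le2\pi .$$
In particular, the frequencies $|\omega|\le\Omega_0:=\sqrt{n/r}$ contribute at most $2\sqrt{nr}$ to the integral.

Cover the other frequencies by the bands of Proposition 3 with centers $\Omega=\pm(3/2)^j\Omega_0$, $j\ge0$. Apply that proposition to $A-I$ and to each column of $X$, with $h=(n|\Omega|/r)^{1/3}$. This gives
$$\int_{\rm band}\|X\|_F^2\,d\omega\lesssim\frac{h^2r}{|\Omega|}+\frac nh=2\sqrt{nr}\Big(\frac{\Omega_0}{|\Omega|}\Big)^{1/3}.$$
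Summing the geometric series proves (4.1).

By Parseval's formula, (4.1) with $\sigma=1/t$ bounds $\int_0^t(\tau/t)^2e^{-2\tau/t}\|e^{A\tau}B\|_F^2\,d\tau$. Since $U\succ0$, the norm $\|e^{A\tau}B\|_F$ is nonincreasing, and (4.2) follows. $\square$

## 4. Input-Output Complexity of Positive Systems

**Theorem 5 (Square root law).** *Let $G$ be a scalar positive system of order $n$. Then:*

*(5.1) $\sum_k\sigma_k(G)\lesssim\sqrt n\,G(0)$.*

*(5.2) The Nyquist curve has length $\int_{-\infty}^\infty|G'(i\omega)|\,d\omega\lesssim\sqrt n\,G(0)$.*

*(5.3) For every $k\ge1$ there is a stable real rational $G_k$ of order at most $k$ with $\|G-G_k\|_\infty\lesssim\sqrt n\,G(0)/k$.*

*Remark 2.* Both positivity and continuous time are needed. The all-pass system $(1-s)^n/(1+s)^n$ and the positive discrete time delay $z^{-n}$ have $n$ Hankel singular values equal to one. The model $G_k$ need not be positive. Transfer matrices can be treated entry by entry.

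The proof uses a representation of the kind found in [15], [16]. For stable rational $F$, define
$$\|F\|_{\mathcal B}=\iint\sigma^2|F^{(4)}(\sigma+i\omega)|\,d\omega\,d\sigma,$$
where double integrals are over $\sigma>0$, $\omega\in\mathbb R$. For $\operatorname{Re}s\ge0$,
$$F(s)=F(\infty)+\frac4{3\pi j}\iint\frac{\sigma^{j+2}F^{(4)}(\sigma+i\omega)}{(s+\sigma-i\omega)^j}\,d\omega\,d\sigma,\qquad j=1,2. \tag{2}$$
To check this, let $f$ be the impulse response of $F-F(\infty)$. Then
$$t^4e^{-\sigma t}f(t)=\frac1{2\pi}\int F^{(4)}(\sigma+i\omega)e^{i\omega t}d\omega.$$
Multiply by $\sigma^{j+2}t^{j-1}e^{-\sigma t}$, integrate over $\sigma$, and take Laplace transforms.

*Proof of Theorem 5.* Let $G(s)=c^T(sI-A)^{-1}b+D$ and fix $\sigma>0$. The function $F(s)=-G'(s+\sigma)$ is a positive system of order $2n$, realized by
$$\begin{bmatrix}A-\sigma I&0\\I&A-\sigma I\end{bmatrix},\qquad\begin{bmatrix}b\\0\end{bmatrix},\qquad\begin{bmatrix}0&c^T\end{bmatrix}.$$
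Normalize this realization by (1.2), with $\gamma$ arbitrarily close to $F(0)$. With $R=((\sigma+i\omega)I-\hat A)^{-1}$,
$$|G^{(4)}(2\sigma+i\omega)|=6|\hat c^TR^4\hat b|\le6\|\hat c^TR^2\|\,\|R^2\hat b\|.$$
Apply the Cauchy-Schwarz inequality, and then (4.1) to both $(\hat A,\hat b)$ and $(\hat A^T,\hat c)$:
$$\sigma^2\int|G^{(4)}(2\sigma+i\omega)|\,d\omega\lesssim-\sqrt n\,G'(\sigma).$$
Integration over $\sigma$ gives $\|G\|_{\mathcal B}\lesssim\sqrt n\,G(0)$.

The function $(s+\sigma-i\omega)^{-1}$ has a single Hankel singular value $1/(2\sigma)$, and its Nyquist curve has length $\pi/\sigma$. Hence (5.1) and (5.2) follow from (2) with $j=1$ and the triangle inequality.

Pekarskii's theorem [17] states that a function $f$ on the unit disc with $f'\in H_1$ has rational approximants of degree $k$ with uniform error $\lesssim\|f'\|_{H_1}/k$. When the half plane is mapped to the disc, this norm is proportional to the length in (5.2). Averaging an approximant $G_k(s)$ with $\overline{G_k(\bar s)}$ makes it real and at most doubles its order. This proves (5.3). $\square$

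*Remark 3.* By (5.1), every positive realization of a given $G$ has order $\gtrsim(\sum_k\sigma_k(G)/G(0))^2$. By (5.2) and Fourier inversion, the impulse response obeys $t\,g(t)\lesssim\sqrt n\,G(0)$. Applied to $A-I/t$, this gives the entrywise bound $e^{At}\lesssim\sqrt n\,(I-tA)^{-1}$.

**Example 1. Chains of buffers.** Let $n\ge16$ equal buffers be connected in series, so that $G(s)=(1+s/n)^{-n}$. The impulse response $g$ is a probability density with mean $1$ and variance $1/n$. At least three quarters of its mass lies within $2/\sqrt n$ of $t=1$. The Cauchy-Schwarz inequality gives
$$\sum_k\sigma_k(G)^2=\int_0^\infty t\,g(t)^2dt\gtrsim\sqrt n .$$
Since $\sigma_k(G)\le1$, the bound (5.1) is sharp.

Comparison with (5.1) also shows that $\gtrsim\sqrt n$ of the $\sigma_k(G)$ exceed an absolute constant $c_0>0$. Now take $r$ separate chains of length $n/r\ge16$. They have $\gtrsim\sqrt{nr}$ Hankel singular values above $c_0$. Every model with error at most $c_0$ therefore has order $\gtrsim\sqrt{nr}$. $\square$

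## 5. Gramians and the KYP Lemma

Only $A$ has a sign restriction in this section.

**Theorem 6.** *Let $A$ be Metzler and Hurwitz, and let $B$ have $r$ columns.*

*(6.1) There is an integer $d\lesssim\sqrt{nr}\log\kappa$ such that the Gramian of $(A,B)$ satisfies $\lambda_{jd+1}(W)\le\kappa^2e^{-j}\lambda_1(W)$ whenever $jd<n$.*

*(6.2) For $0<\delta<1$, the system $C(sI-A)^{-1}B+D$ has a stable model with the same $D$, error at most $\delta$, and order $\lesssim\sqrt{nr}\,\log\kappa\,\log(\kappa/\delta)$.*

*Proof.* We may assume $r\le n$. Pass to the coordinates of (1.1), which accounts for the factor $\kappa^2$. Now $\|A\|\le\kappa$ and $U\succeq I/\kappa$.

Split $\operatorname{trace}W=\int_0^\infty\|e^{At}B\|_F^2dt$ at $t=1/\kappa$ and $t=\kappa$. On the first interval use $\|B\|_F^2\le2r\kappa\|W\|$, which follows from the Lyapunov equation. On the second use (4.2). On the third use (4.2) at $t=\kappa$ and exponential decay. This gives an integer $d\lesssim\sqrt{nr}\log\kappa$ such that
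$$\lambda_{d+1}(W)\le\operatorname{trace}W/d\le\|W\|/e\qquad\text{for every }B\in\mathbb C^{n\times r}. \tag{3}$$

We next show that (3) can be iterated. Let $\mathcal Cu=\int_0^\infty e^{At}Bu(t)dt$ and $(\mathcal Ox)(t)=(2U)^{1/2}e^{At}x$. Then $W=\mathcal{CC}^*$ and $\mathcal O$ is an isometry, so the Hankel operator $\mathcal{OC}$ has singular values $\lambda_k(W)^{1/2}$. By the Adamyan-Arov-Krein theorem [16, Ch. 4], it lies within $\lambda_{d+1}(W)^{1/2}$ of a Hankel operator of rank at most $d$.

Let $\Pi$ be the orthogonal projection on the kernel of that operator. Then $W'=\mathcal C\Pi\mathcal C^*$ satisfies
$$\|W'\|\le\lambda_{d+1}(W),\qquad\operatorname{rank}(W-W')\le d .$$
The kernel is invariant under delays and has finite codimension. By the Beurling-Lax theorem, it is the range of an isometry $u\mapsto\theta*u$, where $\theta$ is the impulse response of a stable $r\times r$ all-pass system. Hence $W'$ is the Gramian of $(A,B')$, where $B'=\int_0^\infty e^{At}B\,\theta(dt)$ again has $r$ columns.

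Thus (3) applies to $W'$. After $j$ steps, $W$ is within $e^{-j}\|W\|$ of a matrix of rank at most $jd$. This proves (6.1).

By (1.1), the Gramians of $(A,B)$ and $(A^T,C^T)$ have norm $\kappa^{O(1)}$. Hence $\sigma_{jd+1}(G)\le\kappa^{O(1)}e^{-j/2}$. Balanced truncation of all values below $\delta/(2n)$ gives (6.2). $\square$

The KYP lemmas in [1], [9] give diagonal storage functions when the supply rate has a favorable sign pattern. For supply rates of low rank, a correction of low rank removes that restriction. Write
$$\mathcal L(P)=\begin{bmatrix}A^TP+PA&PB\\B^TP&0\end{bmatrix}.$$

**Theorem 7.** *Let $A$ be Metzler and Hurwitz, $B\in\mathbb R^{n\times r}$, and let $M=M^T$ have rank at most $2r$. Assume $\|B\|,\|M\|\le1$, $0<\epsilon<1$ and*
$$\begin{bmatrix}(i\omega I-A)^{-1}B\\I\end{bmatrix}^*M\begin{bmatrix}(i\omega I-A)^{-1}B\\I\end{bmatrix}\preceq-\epsilon I,\qquad\omega\in[0,\infty].$$
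*Then $M+\mathcal L(\Delta+P_1)\prec0$ for some diagonal $\Delta\succ0$ and some symmetric $P_1$ of rank $\lesssim\sqrt{nr}\,\log\kappa\,\log(\kappa/\epsilon)$.*

*Proof.* Put $M_\epsilon=M+\operatorname{diag}(0,\epsilon I/2)$. Maximize the integral of this quadratic form in $(x,u)$ over $u\in L_2$, subject to $\dot x=Ax+Bu$ and $x(0)=x_0$. By linear quadratic theory [18], the value is $x_0^TP_0x_0$, where $P_0$ solves the Riccati equation. That is, $M_\epsilon+\mathcal L(P_0)$ is negative semidefinite of rank $r$.

By the frequency inequality and (1.1), the integral is at most
$$-\tfrac\epsilon2\|u\|_2^2+\kappa^{O(1)}(\|u\|_2\|x_0\|+\|x_0\|^2).$$
For $u=0$ it is at least $-\kappa^{O(1)}\|x_0\|^2$. Hence $\|P_0\|\le\kappa^{O(1)}/\epsilon$.

The matrix $A^TP_0+P_0A$ has rank at most $3r$. Splitting it into positive and negative parts writes $P_0$ as the difference of two Gramians of $A^T$. Each has at most $3r$ inputs and norm at most $\kappa^{O(1)}/\epsilon$. By (6.1), some symmetric $P_1$ of the stated rank has $\|P_0-P_1\|\le\epsilon\kappa^{-6}/20$.

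Finally take $\Delta=\epsilon\kappa^{-4}T^2/4$, with $T$ from (1.1). Completing the square gives $\mathcal L(\Delta)-\operatorname{diag}(0,\epsilon I/2)\preceq-\epsilon\kappa^{-6}I/4$. Since $\|\mathcal L(P_1-P_0)\|\le4\|P_1-P_0\|$, the claim follows. $\square$

## 6. Dynamic Controllers of Low Order

Let $G=(G_{ij})_{i,j=1,2}$ be a positive system from $(w,u)$ to $(z,y)$, with at most $r$ inputs and $r$ outputs. Assume $\|G\|_\infty\le1$ and $G_{22}(\infty)=0$.

Fix a weight $0<\rho\le1$ on control effort and measurement noise, and let $u=K(y+\rho v)$. The cost $J(K)$ is the $H_\infty$ norm from $(w,v)$ to $(z,\rho u)$. Let $J_*$ be its infimum over all stabilizing rational controllers. Neither the controller nor the closed loop is required to be positive.

A controller is stabilizing exactly when its Youla parameter $Q=K(I-G_{22}K)^{-1}$ is stable. The closed loop is then
$$\Phi(G,Q)=\begin{bmatrix}G_{11}&0\\0&0\end{bmatrix}+\begin{bmatrix}G_{12}\\\rho I\end{bmatrix}Q\begin{bmatrix}G_{21}&\rho I\end{bmatrix}.$$
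The choice $K=0$ shows that $J_*\le1$. Also, $\|\Phi\|_\infty\le2$ implies $\|Q\|_\infty\le2/\rho^2$.

**Theorem 8.** *For $0<\epsilon<1$ there is a stabilizing controller with $J(K)\le J_*+\epsilon$ and order*
$$\lesssim\sqrt{nr}\,\log\kappa\,\log\frac\kappa{\rho\epsilon}.$$

*Proof.* Let $\hat G$ be the model from (6.2), of order $k$, with $\delta$ a small absolute multiple of $\epsilon\rho^4$. When $\|Q\|_\infty\le2/\rho^2$, replacing $G$ by $\hat G$ changes $\Phi$ by $O(\delta/\rho^2)$. So $\hat G$ has a stabilizing controller $K$ with cost below $J_*+\epsilon/2$. By $H_\infty$ theory [19], $K$ can be chosen of order at most $k$.

Its Youla parameter $\hat Q$ for $\hat G$ has order at most $2k$ and norm at most $2/\rho^2$. Its Youla parameter for $G$ is
$$Q=\hat Q\big(I-(G_{22}-\hat G_{22})\hat Q\big)^{-1}. \tag{4}$$
By the small gain theorem, $Q$ is stable and $\|Q-\hat Q\|_\infty\lesssim\delta/\rho^4$. Hence both $\Phi(G,Q)$ and $\Phi(G,\hat Q)$ have norm at most $J_*+\epsilon$. $\square$

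**Example 2. Disturbance rejection in a transportation network.** Let $E$ be the $r$ chains of Example 1, and consider $z=(Ew+u)/2$, $y=w/2$. The controller observes the inflows and tries to cancel the outflows.

The choice $K=-2E$ gives $J_*\le4\rho$, while every stabilizing controller has $J(K)\ge\|E+K/2\|_\infty/2$. If $\rho,\epsilon\le c_0/20$, then $J(K)\le J_*+\epsilon$ forces the order of $K$ to be $\gtrsim\sqrt{nr}$. Here $\kappa=n^{O(1)}$, so Theorem 8 is sharp up to logarithms. $\square$

## 7. Scalable Computation of the Frequency Response

Let $m\ge n$ be the number of nonzero entries in $A,B,C$. We count real arithmetic operations and take $\kappa$ as given. The algorithms are randomized and succeed with high probability.

**Theorem 9.** *Let $G$ be a scalar positive system with $G(0)\le1$, and let $0<\delta<1$. In $m\cdot\operatorname{poly}(1/\delta,\log\kappa)$ operations one can construct $H$ with $\|G-H\|_\infty\le\delta$. Each value of $H$ can then be computed in $\operatorname{poly}(1/\delta,\log\kappa)$ operations.*

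Two published algorithms are used. The first solves a linear system in a Metzler Hurwitz matrix to relative residual $\eta$, in time $m\operatorname{polylog}(\kappa/\eta)$ [20].

The second is singular value sparsification [21]. Let $V$ be the square of the normalized adjacency matrix of an Eulerian digraph. Up to logarithmic factors, the algorithm runs in time linear in $n/\eta^2$ plus the number of edges. It returns a digraph with the same degrees and nearly $n/\eta^2$ edges, whose normalized adjacency matrix is
$$\tilde V=V+(I-VV^T)^{1/2}Z(I-V^TV)^{1/2},\qquad\|Z\|\le\eta. \tag{5}$$

This also applies to $V=P^2$ whenever $P\ge0$, $\|P\|<1$, $Pv\le v$ and $P^Tv\le v$ for a known $v>0$. Use the edge weights $v_iP_{ij}v_j$, and complete the degrees to $v_i^2$ through two extra vertices in series. No path of length two between original vertices meets the extra ones. Restriction to the original vertices therefore gives (5) for $P^2$, with $\tilde V\ge0$, $\tilde Vv\le v$ and $\tilde V^Tv\le v$.

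Below, the numbers $v_i^{\pm1}$ and $(1-\|P\|)^{-1}$ are at most $\kappa^{O(1)}$. Rounding the weights to $O(\log(\kappa/\eta))$ bits is then absorbed in $\eta$.

*Proof of Theorem 9.* We may take $D=0$. Use the linear solver to find $\xi,z$ such that all entries of $-A\xi-b$ and $-A^Tz-c$ lie in $[\kappa^{-3},2\kappa^{-3}]$. Pass to the coordinates of (1.2) with $\gamma=2$. As in (1.1), $U\succeq\kappa^{-O(1)}I$.

Put $P_0=I+A/2$. The matrix $I+A$ is nonnegative and has norm at most one by the Schur test. This gives $I-P_0P_0^T\succeq U/2$ and $I-P_0^TP_0\succeq U/2$. With $\zeta=2/(2+s)$,
$$G(s)=\tfrac\zeta2F(\zeta),\qquad F(\zeta)=c^T(I-\zeta P_0)^{-1}b.$$
By the maximum principle, it suffices to approximate $F$ by a polynomial on $|\zeta|=1$.

*Repeated squaring.* Let $P_{j+1}$ approximate $V=P_j^2$ as in (5), with $\eta\le1/20$. Since $V^T(I-VV^T)^{1/2}=(I-V^TV)^{1/2}V^T$, expansion of (5) gives
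$$I-P_{j+1}^TP_{j+1}\succeq(1-3\eta)(I-V^TV), \tag{6}$$
and likewise for the transposes. Thus $1-\|P_{j+1}\|^2\ge(1-3\eta)(1-\|P_j\|^4)$.

It follows that $\|P_{L-1}\|^2\le7\eta$ for some $L\lesssim\log(\kappa/\eta)$. Set $P_L=0$, which satisfies (6), and (5) with $8\eta$ in place of $\eta$. Choose $\eta$ so that $L\eta$ is a small multiple of $\delta$.

With $X_j=\zeta^{2^j}P_j$, $b_0=b$ and $c_0=c$, define
$$b_{j+1}=\frac{(I+X_j)b_j}{\sqrt2},\qquad c_{j+1}=\frac{(I+X_j^T)c_j}{\sqrt2},\qquad\tilde F=c_L^Tb_L+\frac12\sum_{j<L}c_j^Tb_j .$$
The identity $2(I-X)^{-1}=I+(I+X)(I-X^2)^{-1}(I+X)$, used by Peng and Spielman [22], gives
$$\tilde F-F=\sum_{j<L}c_{j+1}^T(I-X_{j+1})^{-1}(X_{j+1}-X_j^2)(I-X_j^2)^{-1}b_{j+1}. \tag{7}$$

*The error.* By (1.2), $b_0b_0^*\preceq8(I-P_0P_0^T)$. If $b_jb_j^*\preceq\beta(I-P_jP_j^T)$, then with $V=P_j^2$,
$$b_{j+1}b_{j+1}^*\preceq b_jb_j^*+P_jb_jb_j^*P_j^T\preceq\beta(I-VV^T).$$
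By (6), these inequalities hold at every level with $\beta\lesssim1$. The same is true for $c_j$, with the matrices transposed.

Now suppose that $V$ is real, $\|V\|<1$, $|w|=1$, $ff^*\preceq\beta(I-VV^T)$ and $x=(I-wV)^{-1}f$. Expanding $\|(I-wV)x\|^2\ge0$ and $\|(I-wV)^*x\|^2\ge0$ shows that
$$x^*(I-V^TV)x\le2|x^*f|,\qquad x^*(I-VV^T)x\le2|x^*f|.$$
Hence $|x^*f|^2\le2\beta|x^*f|$, and both quadratic forms are at most $4\beta$.

Apply this to the vectors on either side of $X_{j+1}-X_j^2$ in (7). By (5) and (6), each term is $O(\eta)$. Hence $|\tilde F-F|\le\delta/2$.

*Sampling.* The polynomial $\tilde F$ has nonnegative coefficients and degree below $2^{L+1}$, and $\tilde F(1)\le3$. So $\tilde F(\zeta)=\tilde F(1)\,\mathbb E\,\zeta^\ell$ for a random integer $\ell$.

To draw $\ell$, first choose a term of $\tilde F$ in proportion to its value at $\zeta=1$. That term contains at most $2L$ factors $I+X_i$. In each factor in turn, choose $I$ or $X_i$ in proportion to the resulting value of the term at $\zeta=1$. This takes $O(L^2)$ sparse matrix-vector products.

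Average $\zeta^\ell$ over $\operatorname{poly}(1/\delta,\log\kappa)$ samples. Hoeffding's inequality on a grid of $O(2^L/\delta)$ points, together with the degree bound, shows that the resulting polynomial is within $\delta/2$ of $\tilde F$ on the whole circle. Its values are computed by repeated squaring of $\zeta$. $\square$

## 8. Scalable Synthesis of Dynamic Controllers

Consider again the problem of Section 6. The symbol $p$ denotes a quantity bounded by a fixed polynomial in $r/(\rho\epsilon)$ and $\log\kappa$. It may change from line to line.

A sparsity pattern for $K$ is *quadratically invariant* if $KG_{22}K$ has the pattern whenever $K$ does. In that case $K$ has the pattern if and only if $Q$ does [23].

**Theorem 10.** *Each of the following can be computed in $mp$ operations.*

*(10.1) A stabilizing controller of order at most $\sqrt n\,p$ with $J(K)\le J_*+\epsilon$.*

*(10.2) For any quadratically invariant sparsity pattern, a stabilizing controller of order at most $np$ that has the pattern and is within $\epsilon$ of optimal among all controllers with the pattern.*

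*Proof.* The plan is to expand a near-optimal $Q$ in a fixed list of $np$ simple rational functions, and then to find sparse coefficients by convex optimization. Put $a=2/\rho^2$ and fix a tolerance $\delta$. Call an error *negligible* if it is at most $\delta\operatorname{poly}(r/\rho)$. Taking $1/\delta=p$ large enough makes all such errors sum to at most $\epsilon/4$.

*Step 1: Smoothness of the plant.* We have
$$\|\omega G'(i\omega)\|\lesssim rn,\qquad\|(1+s)^2G'(s)\|\le\kappa^{O(1)}\quad(\operatorname{Re}s\ge0). \tag{8}$$
The second bound follows from (1.1). For the first, normalize one entry of $G$ by (1.2) with $\gamma=2$, and put $x=(i\omega I-A)^{-1}b$. Then $x^*Ux\le|x^*b|\le2(x^*Ux)^{1/2}$, so both $x^*Ux$ and $|x^*b|$ are at most $4$. Proposition 2 gives
$$|\omega|\,\|x\|^2\le|x^*b|+|x^*Sx|\lesssim n.$$
The same holds for $(A^T,c)$, and the Cauchy-Schwarz inequality gives (8).

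*Step 2: A smooth near-optimal parameter.* The proof of Theorem 8 gives a stable $Q_0$ of order at most $\sqrt n\,p$ with $\|\Phi(G,Q_0)\|_\infty\le J_*+\epsilon/4$. The algorithm does not need to know $Q_0$. Define
$$Q_1(s)=Q_0\Big(\frac{s+\theta}{1+\theta s}\Big),\qquad Q_2(s)=\frac n{2\delta}\int_{-\delta/n}^{\delta/n}Q_1(e^\lambda s)\,d\lambda,$$
where $\theta=\delta\kappa^{-O(1)}$ is small enough.

In the disc variable $(1-s)/(1+s)$, the first substitution is multiplication by $(1-\theta)/(1+\theta)$. Neither substitution increases $H_\infty$ norms, and by (8) both change $G$ negligibly. By convexity, the cost of $Q_2$ exceeds that of $Q_0$ by a negligible amount.

For $\operatorname{Re}s\ge0$, each entry $F$ of $Q_2$ satisfies
$$|F(s)|\le a,\qquad|sF'(s)|\le an/\delta,\qquad|(1+s)^2F'(s)|\lesssim a/\theta,\qquad\|F\|_{\mathcal B}\le\sqrt n\,p .$$
The last bound uses the trace class criterion of Peller and Coifman-Rochberg [15], [16], which states that $\|F\|_{\mathcal B}\lesssim\sum_k\sigma_k(F)$. Apply it to $Q_1$, which has the same order as $Q_0$, and note that $\|\cdot\|_{\mathcal B}$ is invariant under $s\mapsto e^\lambda s$.

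*Step 3: A fixed list of functions.* Formula (2) with $j=2$ holds for $F$ by averaging. Cauchy's estimates give
$$\sigma^4|F^{(4)}(\sigma+i\omega)|\lesssim a\min\Big\{1,\ \frac{n\sigma}{\delta|\omega|},\ \frac\sigma{\theta(1+\sigma)^2}\Big\},$$
while $\int|s+\sigma-i\omega|^{-2}d\omega\le\pi/\sigma$. Put $\Lambda=\log(1/(\delta\theta))$. With error $O(a\delta)$, we may therefore restrict the integral in (2) to
$$\delta\theta\le\sigma\le1/(\delta\theta),\qquad|\omega|\le n\Lambda\sigma/\delta^2 .$$

Let $\eta=\delta/\Lambda$. Divide this region symmetrically into $np$ cells of diameter $O(\eta\sigma)$, using a geometric grid with ratio $1+\eta$ in $\sigma$ and spacing $\eta\sigma$ in $\omega$. The kernel in (2) varies by a relative amount $O(\eta)$ on a cell. Freezing it at a grid point of each cell gives total error $O(a\eta\Lambda)=O(a\delta)$.

Thus $F$ is within $O(a\delta)$ of a constant plus $\sum_i\alpha_i\varphi_i$, where
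$$\varphi_i(s)=\frac{\eta^2\sigma_i^2}{(s+\sigma_i-i\omega_i)^2},\qquad|\alpha_i|\lesssim a,\qquad\sum_i|\alpha_i|\lesssim\eta^{-2}\|F\|_{\mathcal B},$$
and $(\sigma_i,\omega_i)$ are the grid points.

Pair conjugate terms to get real coefficients and real functions of order at most four. Collect the coefficients of all entries, including the constants, in a vector $\alpha$, and call the resulting matrix function $Q_\alpha$. For a known $a'\lesssim a$ and a known integer $k\le\sqrt n\,p$, the polytope
$$\mathcal A=\{\alpha:\ \|\alpha\|_\infty\le a',\ \|\alpha\|_1\le a'k\}$$
then contains a point whose cost is at most $J_*+\epsilon/4$ plus a negligible error.

*Step 4: A sparse convex program.* At every frequency $\omega$, the moduli of the $\varphi_i$ sum to $O(\Lambda)$. Those with $|\omega-\omega_i|>\sigma_i\Lambda/\delta$ contribute $O(\delta)$ in total, and only $p$ others remain.

For $\alpha\in\mathcal A$, the closed loop $\Phi(G,Q_\alpha)$ satisfies bounds of the form (8), with right hand sides $np$ and $(\kappa p)^{O(1)}$. A geometric grid of $np$ frequencies therefore determines its norm within $\delta$. At these frequencies, drop the distant terms and replace each entry of $G$ by the function $H$ of Theorem 9, computed with accuracy $\delta/\Lambda$.

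Let $X(\alpha)$ be block diagonal, with one block $\left[\begin{smallmatrix}0&\Phi\\\Phi^*&0\end{smallmatrix}\right]$ for each grid frequency. On $\mathcal A$, the largest eigenvalue of $X(\alpha)$ differs negligibly from $\|\Phi(G,Q_\alpha)\|_\infty$, and $\|X(\alpha)\|\le p$. The map $X$ is affine. It and the adjoint of its linear part can be applied in $np$ operations.

*Step 5: Optimization.* Put
$$f(\alpha)=\tau\log\operatorname{trace}e^{X(\alpha)/\tau},\qquad\tau=\delta/\log(\dim X).$$
This convex function is within $\delta$ of the largest eigenvalue. Its second derivative along the segment from $\alpha$ to $\alpha'$ in $\mathcal A$ is at most $\|X(\alpha)-X(\alpha')\|^2/\tau\le p$ [24]. Hence the Frank-Wolfe method, started at zero, minimizes $f$ over $\mathcal A$ within $p/t$ after $t$ steps [25]. So $p$ steps suffice.

Each step computes a gradient, using Taylor series for the small blocks, and minimizes a linear function over $\mathcal A$. The minimizer has entries $\pm a'$ at the $k$ gradient coordinates of largest modulus, and zeros elsewhere. A step therefore costs $np$ operations and adds at most $k$ nonzero coefficients. The final $Q_\alpha$ has order at most $\sqrt n\,p$ and cost at most $J_*+\epsilon/2$.

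*Step 6: The controller.* Repeat Steps 2–5 with the objective $\|G_{22}-Q\|_\infty$, using (6.2) to supply $Q_0$. This gives a model $\hat G_{22}$ of order at most $\sqrt n\,p$, with error a small multiple of $\epsilon\rho^4$. Removing its constant term at most doubles the error.

Return $K=Q_\alpha(I+\hat G_{22}Q_\alpha)^{-1}$. By (4), it is stabilizing and has cost at most $J_*+\epsilon$. This proves (10.1).

For (10.2), let $Q_0$ be any near-optimal Youla parameter with the given pattern. Steps 2 and 3 preserve the pattern. Set the forbidden coefficients to zero and omit the constraint on $\|\alpha\|_1$, which was the only use of the order of $Q_0$. Return the interconnection $K=Q_\alpha(I+G_{22}Q_\alpha)^{-1}$. $\square$

## 9. Conclusions

A positive plant remains easier to control than a general one even when the controller destroys positivity. Its order is effectively $\sqrt{nr}$. This bounds the size of reduced models, storage functions and near-optimal controllers, and it leads to synthesis in nearly linear time when there are few channels. The polynomial factors in Theorem 10 are large, so that theorem is a complexity bound and not yet a practical method.

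Two questions are left open:

- Can the running time be made polynomial in $\log(1/\epsilon)$, as the order in Theorem 8 is?
- Does a square root law hold for the controllers of unstable positive plants?
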